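\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Hel}{\mathfrak H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator*{\argmax}{argmax}

\title{\bf Polynomial Deconvolution via Smooth Nonparametric\\
Maximum Likelihood: A Short Proof}
\author{Claude}
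\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kim and Sen recently showed that a Gaussian location mixture prior can be
recovered from normal observations at a polynomial rate by a smooth
nonparametric maximum likelihood estimator (NPMLE) whose smoothing parameter
is chosen from the data. We give a short, self-contained proof of their
theorem for the same estimator and with the same rate, including the factor
that improves on the leading power of $n$. The proof rests on two
observations. First, the smoothing parameter maximizes a penalized
likelihood, so one likelihood inequality bounds both the undersmoothing and
the marginal density error; consistency of the smoothing parameter is not
needed. Second, the binomial theorem extrapolates a characteristic function
beyond the usual frequency cutoff using tail probabilities alone. The
argument also removes the Fourier lower bound assumed in the original
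theorem.
\end{abstract}

\noindent{\it Keywords:} Deconvolution, empirical Bayes, $g$-modeling,
penalized likelihood, posterior density estimation.

\section{Introduction}\label{sec:intro}

Suppose that we observe $X_1,\ldots,X_n$ from the hierarchical normal means
model
\begin{equation}\label{eq:model}
 X_i\mid\theta_i\overset{ind}{\sim}N(\theta_i,1),\qquad
 \theta_i\mid\xi_i\overset{ind}{\sim}N(\xi_i,c_0^2),\qquad
 \xi_i\overset{iid}{\sim}H^*,
\end{equation}
with neither $c_0>0$ nor $H^*$ known. Let $\phi_s$ be the $N(0,s^2)$ density
and let $\star$ denote convolution. Then $\theta_i$ has prior density
$g^*=H^*\star\phi_{c_0}$, and $X_i$ has marginal density
$f^*=g^*\star\phi_1$. Our goal is \emph{deconvolution}: estimating $g^*$.

With Gaussian noise, only logarithmic rates are possible over classes of
finite smoothness \cite{Fan}. The Gaussian layer in \eqref{eq:model} allows
much more. Put
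\[
 \alpha_0:=\frac{c_0^2}{1+c_0^2}.
\]
Kernel estimators attain squared $L_2$ risk $n^{-\alpha_0}$ up to logarithmic
factors \cite{Lacour}, although they may take negative values. The
\emph{smooth NPMLE} of Magder and Zeger \cite{MZ} is always a density. Kim
and Sen \cite{KS} supply it with a data-driven smoothing parameter. Their
main result \cite[Theorem~3.2]{KS} bounds the risk of the resulting
estimator by
\[
 n^{-\alpha_0}\exp\{-k_1(\log n)^{r/2}\},
\]
where $r\in(0,2]$ describes the tails of $H^*$. They also prove a lower bound
of the same form for $r<2$, and they derive their guarantees for posterior
densities and confidence sets from the upper bound. Related polynomial rates
for Poisson mixtures appear in \cite{HMS,TP,Kim}.

The only proof of this theorem that we know is the one in \cite{KS}, which
has three stages. The first obtains a two-sided rate for the smoothing
parameter from an inverse inequality in Kolmogorov--Smirnov (KS) distance.
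This inequality is proved once under a Fourier lower bound on $H^*$, and
again under compact support by a Hermite moment argument adapted from
\cite{BLRH}. The second stage bounds the marginal density error using the
entropy and Hellinger bounds of \cite{SGS}. The third bounds high moments of
the fitted mixing distribution and uses them in a Lagrange interpolation of
its characteristic function.

We follow Kim and Sen in passing from the marginal error to the prior error
by Plancherel's theorem, and in gaining the exponential factor by
extrapolating past the frequency cutoff. The rest can be simplified in two
ways.

First, \emph{the inverse inequality is unnecessary}. A mixture with too large
a Gaussian scale is also a mixture at every smaller scale, so oversmoothing
is harmless once the marginal density fits. Undersmoothing is charged
directly by the penalty that defines the estimator. Hence a single inequality
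replaces the first two stages (Theorem~\ref{thm:scale}).

Second, \emph{the moment bounds are unnecessary}. Expanding
$1=\{z+(1-z)\}^{2m}$ gives an extrapolation formula whose remainder is a
bounded function. Only tail probabilities enter, and these pass from a
marginal density to its mixing distribution by the symmetry of the noise.
This turns the third stage into a deterministic inequality for any two
Gaussian mixtures (Proposition~\ref{prop:stability}).

Together these prove the theorem under a moment condition alone
(Theorem~\ref{thm:main}). All proofs are in Appendix~\ref{app:proofs}. They
use no result of \cite{KS} and no outside entropy or NPMLE rate bound. Apart
from textbook facts, we need only the Dvoretzky--Kiefer--Wolfowitz (DKW)
inequality.

We write $\Pc(\R)$ for the probability measures on $\R$, and
$\Mc:=\{G\star\phi_1:G\in\Pc(\R)\}$. For densities $f$ and $g$, let
$\Hel^2(f,g):=1-\int\sqrt{fg}$ and $\TV(f,g):=\frac12\|f-g\|_{L_1}$; recall
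that $\|f-g\|_{L_1}^2\le8\Hel^2(f,g)$. Unless we say otherwise, constants in
$\lesssim$ and the meaning of ``large $n$'' depend only on $c_0$ and on the
parameters $K_0,r$ of Assumption~\ref{ass:moment}.

\section{Estimation of the smoothing parameter}\label{sec:scale}

In this section, we recall the smoothing parameter of \cite[Section~2]{KS}
and state the two properties of it that deconvolution requires. For $n\ge3$
and $c\ge0$, define
\begin{gather*}
 L_n(c):=\max_{H\in\Pc(\R)}\sum_{i=1}^n
   \log\bigl(H\star\phi_{\sqrt{1+c^2}}\bigr)(X_i),\\
 \rho_n:=\frac{\log\log n}{\log n},\qquad
 b_n:=\Bigl(1+\frac{\max_i|X_i|}{\sqrt{\log n}}\Bigr)(\log n)^2 .
\end{gather*}
Let $\hat\sigma$ be the supremum of all $\sigma\ge0$ for which some
$H\star N(0,\sigma^2)$ is within KS distance $\sqrt{(\log n)/n}$ of the
empirical distribution $\mathbb F_n$; this construction goes back to Donoho
\cite{Donoho}. With $S_n^2$ the unbiased sample variance, put
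\[
 \hat c_{\mathrm{KS}}^2:=(\hat\sigma^2-1)_+,\qquad
 C_n^2:=\Bigl(S_n^2-1+\frac1{\log n}\Bigr)_+,\qquad
 \bar c:=\hat c_{\mathrm{KS}}\wedge C_n .
\]
Kim and Sen set $\hat c_0^2=\bar c^2-\widehat C\rho_n$, where $\widehat C$
minimizes $L_n(0)-L_n(\sqrt{\bar c^2-C\rho_n})+b_nC$ over
$0\le C\le\bar c^2/\rho_n$. Substituting $c^2=\bar c^2-C\rho_n$, their
definition reads
\begin{equation}\label{eq:penalized}
 \hat c_0\in\argmax_{0\le c\le\bar c}
 \Bigl\{L_n(c)+\frac{b_n}{\rho_n}\,c^2\Bigr\}.
\end{equation}
Our results hold for every measurable choice of maximizers, under the
following condition.

\begin{assumption}\label{ass:moment}
For some $K_0\ge1$ and $r\in(0,2]$, we have
$\{\int|\xi|^p\diff H^*(\xi)\}^{1/p}\le K_0p^{1/r}$ for all $p\ge1$.
\end{assumption}

\begin{remark}[Comparison of assumptions]\label{rem:assumption}
Assumption~2.1 of \cite{KS} requires either this condition together with a
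polynomial lower bound on the modulus of the characteristic function of
$H^*$, or support in $[-R,R]$. The latter implies our condition with
$K_0=1\vee R$ and $r=2$, so both cases are covered. A logistic $H^*$
satisfies our condition with $r=1$ but falls under neither case. Also, unlike
\cite{KS}, we do not require $c_0$ to be the largest scale for which
\eqref{eq:model} holds.
\end{remark}

The next theorem is proved in Appendix~\ref{app:scale}.

\begin{theorem}[One-sided scale bound and marginal fit]\label{thm:scale}
Let Assumption~\ref{ass:moment} hold. There is an absolute constant $B$ such
that, for large $n$, on an event $\Ec_n$ with
$\P(\Ec_n^c)\lesssim(\log n)^2/n$,
\begin{equation}\label{eq:scale}
 \hat c_0^2\ge c_0^2-B\rho_n
 \qquad\text{and}\qquad
 \Hel^2(\widehat f_n,f^*)\lesssim\frac{(\log n)^{5/2+1/r}}{n}.
\end{equation}
Here, $\widehat f_n=H\star\phi_{\sqrt{1+\hat c_0^2}}$ for any $H$ attaining
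$L_n(\hat c_0)$.
\end{theorem}

The Hellinger bound has one more factor of $\log n$ than Theorem~3.1 of
\cite{KS}. This costs nothing in the deconvolution rate, whose exponential
factor absorbs every power of $\log n$.

\section{Statistical properties of the smooth NPMLE}\label{sec:theory}

\subsection{Deconvolution}

As in \cite{KS}, let $\hat c_0^+:=\hat c_0\vee\sqrt{\rho_n}$, let
$\widehat H_n^+$ attain $L_n(\hat c_0^+)$, and define the smooth NPMLE and
its marginal density by
\[
 \widehat g_n^+:=\widehat H_n^+\star\phi_{\hat c_0^+},\qquad
 \widehat f_n^+:=\widehat g_n^+\star\phi_1 .
\]
By Remark~\ref{rem:assumption}, the following result contains Theorem~3.2 of
\cite{KS}.

\begin{theorem}[Polynomial deconvolution rate]\label{thm:main}
Let $c_0>0$ and let Assumption~\ref{ass:moment} hold. There is a constant
$k_1\in(0,1-\alpha_0)$, depending only on $c_0$, $K_0$ and $r$, such that,
for large $n$,
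\[
 \E\|\widehat g_n^+-g^*\|_{L_2}^2\lesssim
 n^{-\alpha_0}\exp\{-k_1(\log n)^{r/2}\}.
\]
\end{theorem}

The proof, in Appendix~\ref{app:main}, inserts \eqref{eq:scale} into the
following inequality, which we prove in Appendix~\ref{app:stability}.

\begin{prop}[Stability of Gaussian deconvolution]\label{prop:stability}
Fix $c_0,\kappa>0$ and $r\in(0,2]$. There are constants $K,k,\delta_0>0$,
depending only on these, with the following property. Let
$c\in[c_0/2,c_0]$ and $\alpha:=c^2/(1+c^2)$. For $Q_0,Q_1\in\Pc(\R)$, put
$g_i:=Q_i\star\phi_c$ and $f_i:=g_i\star\phi_1$. If $0<\delta\le\delta_0$,
\[
 \|f_1-f_0\|_{L_1}\le\delta,\qquad\text{and}\qquad
 \int_{|x|>M}f_0\le e^{1-\kappa M^r}\quad\text{for all }M>0,
\]
then
\[
 \|g_1-g_0\|_{L_2}^2\le
 K\delta^{2\alpha}\exp\bigl[-k\{\log(1/\delta)\}^{r/2}\bigr].
\]
\end{prop}

Note that $Q_1$ is arbitrary. In particular, we need no information on the
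support or moments of the NPMLE.

\subsection{Posterior density estimation and marginal coverage}

Define $\pi^*(\theta\mid x):=\phi_1(x-\theta)g^*(\theta)/f^*(x)$, define
$\widehat\pi_n^+$ in the same way from $\widehat g_n^+$ and
$\widehat f_n^+$, and let
\[
 \mathrm{wTV}(\widehat\pi_n^+,\pi^*):=
 \int\TV\{\widehat\pi_n^+(\cdot\mid x),\pi^*(\cdot\mid x)\}f^*(x)\diff x .
\]
Kim and Sen reduce posterior estimation and coverage to the total variation
error of the prior. Their reduction, recalled in Appendix~\ref{app:cor},
gives Theorems~3.4 and~4.2 of \cite{KS} under our weaker assumption.

\begin{corollary}[Posterior densities and coverage]\label{cor:posterior}
Let $\widehat{\mathcal I}$ be a data-dependent measurable set-valued rule
whose marginal coverage is $1-\beta$ under the fitted joint density
$\widehat g_n^+(\theta)\phi_1(x-\theta)$. Let $(X,\theta)$ be a new draw from
\eqref{eq:model}. Under the conditions of Theorem~\ref{thm:main}, for large
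$n$, both
\[
 \E\,\mathrm{wTV}(\widehat\pi_n^+,\pi^*)
 \qquad\text{and}\qquad
 \E\bigl|\P\{\theta\in\widehat{\mathcal I}(X)\mid X_1,\ldots,X_n\}
   -(1-\beta)\bigr|
\]
are $\lesssim n^{-\alpha_0/2}\exp\{-k_1(\log n)^{r/2}/4\}$.
\end{corollary}

\section{Discussion}

The proof shows that the deconvolution rate does not depend on identifying
$c_0$. The preliminary estimate $\bar c$ enters only through the inequalities
$c_0\le\bar c\lesssim1$. Inverse inequalities remain the tool for estimating
$c_0$ itself. We have not reproved the two-sided scale rate of \cite{KS}, nor
their results on denoising, minimax lower bounds, misspecification, expected
length or heteroscedastic noise. We have also made no attempt to optimize
$k_1$. Finding its best value would be of most interest for $r=2$, where it
changes the power of $n$.

\appendix
\section{Proofs of main results}\label{app:proofs}

We begin with two facts about tails. A standard normal $Z$ satisfies
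$(\E|Z|^p)^{1/p}\le\sqrt p$ for $p\ge1$. Hence
Assumption~\ref{ass:moment} gives $(\E|X_1|^p)^{1/p}\le K_1p^{1/r}$ with
$K_1:=K_0+\sqrt{1+c_0^2}$. Put $\kappa:=(eK_1)^{-r}$. Markov's inequality
with $p=\kappa M^r$ yields
\begin{equation}\label{eq:tail}
 \P(|X_1|>M)\le e^{1-\kappa M^r},\qquad M>0,
\end{equation}
the bound being trivial when $\kappa M^r<1$. Next, independent symmetric
noise moves a point away from the origin with probability at least $1/2$, so
\begin{equation}\label{eq:sym}
 Q(|u|>M)\le2\int_{|x|>M}Q\star\phi_s,\qquad Q\in\Pc(\R),\quad s,M>0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:scale}}\label{app:scale}

We first prove a likelihood inequality that is uniform over $\Mc$. It is a
form of the classical covering argument \cite{WS,GV,Zhang}. We count
functions through their Taylor coefficients, following Kolmogorov and
Tikhomirov \cite{KT}.

\begin{lemma}[Uniform likelihood inequality]\label{lem:likelihood}
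There is an absolute constant $B$ such that, for large $n$, with probability
at least $1-1/n$,
\begin{equation}\label{eq:likelihood}
 \sum_{i=1}^n\log\frac{f(X_i)}{f^*(X_i)}+2n\Hel^2(f,f^*)\le Bb_n
 \qquad\text{for all }f\in\Mc .
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell:=\sqrt{\log n}$, and let $I_j:=[-j\ell,j\ell]$ for integers
$j\ge1$.

\emph{(i) A partition of $\Mc$ for each $j$.}
Split $I_j$ into $j$ intervals $[x_0-\ell,x_0+\ell]$. Each $f\in\Mc$ is
entire and satisfies $|f(x+iy)|\le e^{y^2/2}$. At each center $x_0$, expand
$f(x_0+\ell w)=\sum_qa_qw^q$. Cauchy's estimate on $|w|=e$ gives
$|a_q|\le n^4e^{-q}$. Thus $\sum_{q\ge D}|a_q|\le2n^{-3}$ for
$D:=\lceil7\log n\rceil$. Place two densities in the same cell if their
integers $\lfloor n^3a_q\rfloor$, $0\le q<D$, agree at all $j$ centers. For
large $n$, there are at most $(2n^7+1)^{jD}\le e^{50j\ell^4}$ cells, and two
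densities in one cell differ by at most $(D+4)n^{-3}\le n^{-2}$ on $I_j$.

\emph{(ii) A union bound.}
For a cell, let $\bar f$ be the supremum of its members on $I_j$ and zero
elsewhere, and let $A:=\int\sqrt{\bar ff^*}$. Then
$\E\prod_i\{\bar f(X_i)/f^*(X_i)\}^{1/2}=A^n$. By Markov's inequality,
outside an event of probability at most $\sum_je^{-j\ell^4}\le1/n$,
\begin{equation}\label{eq:union}
 \prod_{i=1}^n\Bigl\{\frac{\bar f(X_i)}{f^*(X_i)}\Bigr\}^{1/2}
 \le e^{51j\ell^4}A^n\qquad\text{for every $j$ and every cell.}
\end{equation}
Now take $j:=1+\lfloor\max_i|X_i|/\ell\rfloor$, so that $I_j$ contains the
sample and $j\ell^4\le b_n$. Given $f\in\Mc$, use its cell. On $I_j$ we have
$f\le\bar f\le f+n^{-2}$, so the Cauchy--Schwarz inequality gives
\[
 A\le\int\sqrt{ff^*}+\frac1n\int_{I_j}\sqrt{f^*}
  \le1-\Hel^2(f,f^*)+\frac{\sqrt{2j\ell}}n .
\]
Hence $A^n\le\exp\{-n\Hel^2(f,f^*)+j\ell^4\}$. Taking logarithms in
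\eqref{eq:union} proves \eqref{eq:likelihood} with $B=104$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Put $M_n:=(2\kappa^{-1}\log n)^{1/r}$, and let $F^*$ be the law of $X_1$. Let
$\Ec_n$ be the event on which \eqref{eq:likelihood} holds and
\[
 d_{\mathrm{KS}}(\mathbb F_n,F^*)\le\sqrt{\frac{\log n}n},\qquad
 |S_n^2-\Var X_1|\le\frac1{\log n},\qquad
 \max_i|X_i|\le M_n .
\]
The first of these three fails with probability at most $2n^{-2}$, by the DKW
inequality $\P\{d_{\mathrm{KS}}(\mathbb F_n,F^*)>\eta\}\le2e^{-2n\eta^2}$
\cite{Massart}. The second fails with probability $\lesssim(\log n)^2/n$, by
Chebyshev's inequality and $\Var(S_n^2)\le\E(X_1-\E X_1)^4/n$. The third
fails with probability at most $e/n$, by \eqref{eq:tail}. Thus
$\P(\Ec_n^c)\lesssim(\log n)^2/n$.

On $\Ec_n$, the first bound gives $\hat c_{\mathrm{KS}}\ge c_0$. Since
$\Var X_1\ge1+c_0^2$, the second gives $c_0\le C_n\lesssim1$. Therefore
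$c=c_0$ is admissible in \eqref{eq:penalized}, and
\[
 \sum_{i=1}^n\log\widehat f_n(X_i)+\frac{b_n}{\rho_n}\hat c_0^2
 \ \ge\ L_n(c_0)+\frac{b_n}{\rho_n}c_0^2
 \ \ge\ \sum_{i=1}^n\log f^*(X_i)+\frac{b_n}{\rho_n}c_0^2 .
\]
Combining this with \eqref{eq:likelihood} for $f=\widehat f_n\in\Mc$ yields
\begin{equation}\label{eq:basic}
 2n\Hel^2(\widehat f_n,f^*)+\frac{b_n}{\rho_n}(c_0^2-\hat c_0^2)\le Bb_n .
\end{equation}
Dropping the Hellinger term gives the first claim in \eqref{eq:scale}. The
second also follows from \eqref{eq:basic}, because
$\hat c_0\le C_n\lesssim1$, $1/\rho_n\le\log n$ and
$b_n\lesssim(\log n)^{3/2+1/r}$ on $\Ec_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stability}}\label{app:stability}

The next lemma bounds a Fourier transform at $t$ by its values at least $mh$
to the left of $t$. Finite differences are a classical way to predict
band-limited signals from past samples \cite{Brown}. The splitting of the
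binomial sum that creates the gap is the B\'ezout identity familiar from
Daubechies' wavelet filters \cite{Daubechies}.

\begin{lemma}[Binomial extrapolation]\label{lem:binomial}
Let $\mu$ be a finite signed measure on $\R$ and let
$\psi(t):=\int e^{itu}\diff\mu(u)$. For $t\in\R$, $h>0$ and integers $m\ge1$,
\[
 |\psi(t)|\le8^m\Bigl\{\max_{m\le j\le2m}|\psi(t-jh)|
   +\int\min(2,|hu|)^m\diff|\mu|(u)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $z:=e^{-ihu}$, so that $|1-z|\le\min(2,|hu|)$, and expand
\[
 1=\sum_{j=0}^{2m}\binom{2m}{j}z^j(1-z)^{2m-j}.
\]
The binomial coefficients sum to $4^m$. Hence the terms with $j\ge m$ form a
linear combination of $z^m,\ldots,z^{2m}$ whose coefficients have absolute
sum at most $4^m2^m$. The terms with $j<m$ have total modulus at most
$4^m2^m|1-z|^m$. Multiply by $e^{itu}$ and integrate against $\mu$, noting
that $\int e^{itu}z^j\diff\mu(u)=\psi(t-jh)$.
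\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $\sigma^2:=1+c^2$, let $\mu:=Q_1-Q_0$, and let $\psi$ be its Fourier
transform. Define the cutoff $T>0$ by $\delta=e^{-\sigma^2T^2/2}$. Since
$f_1-f_0$ has Fourier transform $\psi(t)e^{-\sigma^2t^2/2}$,
\begin{equation}\label{eq:trivial}
 |\psi(t)|\le\delta e^{\sigma^2t^2/2}=e^{-\sigma^2(T^2-t^2)/2},
 \qquad t\in\R .
\end{equation}
Set
\[
 \varepsilon:=\min\Bigl\{\frac1{40},\frac{\kappa}{4\cdot512^r}\Bigr\},\qquad
 m:=\lfloor\varepsilon T^r\rfloor,\qquad d:=\frac{8m}T .
\]
For small $\delta_0$ we have $T\ge1$ and $m\ge1$, and then $d\le T/5$ because
$r\le2$.

\emph{(i) Below the cutoff.}
If $|t|\le T-d$, then $T^2-t^2\ge Td=8m$. As $\sigma\ge1$, the right side of
\eqref{eq:trivial} is at most $e^{-4m}$ there. Hence
\begin{equation}\label{eq:below}
 |\psi(t)|\le e^{-4m}\quad\text{for }|t|\le T-d,
 \qquad\text{and}\qquad\delta\le e^{-4m}.
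\end{equation}

\emph{(ii) Across the cutoff.}
Let $M:=T/512$, so that $\kappa M^r\ge4m$. By \eqref{eq:sym} and the
hypotheses,
\[
 |\mu|(|u|>M)\le2\int_{|x|>M}(f_0+f_1)
 \le4e^{1-\kappa M^r}+2\delta\le13e^{-4m}.
\]
Apply Lemma~\ref{lem:binomial} with $h:=16/T$, for which $mh=2d$ and
$hM=1/32$. If $0\le t\le T+d$ and $m\le j\le2m$, then $t-jh\in[-4d,T-d]$.
Since $4d\le T-d$, the bound \eqref{eq:below} applies at all these points.
Splitting the integral in the lemma at $|u|=M$, we obtain
\begin{equation}\label{eq:across}
 |\psi(t)|\le8^m\bigl\{e^{-4m}+2\cdot32^{-m}+13\cdot2^me^{-4m}\bigr\}
 \le16e^{-m},
\end{equation}
where we used $e<4$ and $16<e^3$. Because $|\psi|$ is even,
\eqref{eq:across} holds for all $|t|\le T+d$.

\emph{(iii) Integration.}
By Plancherel's theorem,
$2\pi\|g_1-g_0\|_{L_2}^2=\int|\psi(t)|^2e^{-c^2t^2}\diff t$. For
$|t|\le T+d$, take the geometric mean of \eqref{eq:trivial} and
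\eqref{eq:across} with weights $\alpha=c^2/\sigma^2$ and
$1-\alpha=1/\sigma^2$. This gives
\[
 |\psi(t)|^2e^{-c^2t^2}\le256\,\delta^{2\alpha}e^{-2m/\sigma^2}.
\]
For $|t|=T+d+s$ with $s>0$, use $|\psi|\le2$, $t^2\ge T^2+16m+s^2$ and
$e^{-c^2T^2}=\delta^{2\alpha}$. This gives
\[
 |\psi(t)|^2e^{-c^2t^2}\le4\,\delta^{2\alpha}e^{-16c^2m}e^{-c^2s^2}.
\]
Integrating the two bounds, we find that
\[
 \|g_1-g_0\|_{L_2}^2\lesssim
 \delta^{2\alpha}\bigl(Te^{-2m/\sigma^2}+e^{-16c^2m}\bigr),
\]
with a constant depending only on $c_0$. Finally, uniformly over
$c\in[c_0/2,c_0]$, we have $m\asymp T^r\asymp\{\log(1/\delta)\}^{r/2}$. The
factor $T$ is therefore absorbed by the exponential, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Put $c^2:=c_0^2-B\rho_n$, which exceeds both $c_0^2/4$ and $\rho_n$ for large
$n$. On $\Ec_n$, Theorem~\ref{thm:scale} gives $\hat c_0\ge c$, and so
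$\hat c_0^+=\hat c_0$. Thus $\widehat g_n^+=Q_1\star\phi_c$ and
$g^*=Q_0\star\phi_c$, where
\[
 Q_1:=\widehat H_n^+\star N(0,\hat c_0^2-c^2),\qquad
 Q_0:=H^*\star N(0,c_0^2-c^2).
\]
The same theorem gives $\|\widehat f_n^+-f^*\|_{L_1}\le\delta$ for large $n$,
where $\delta^2:=(\log n)^{3+1/r}/n$. By \eqref{eq:tail},
Proposition~\ref{prop:stability} applies. Here
$\alpha_0-B\rho_n\le\alpha\le1$, $n^{\rho_n}=\log n$, and
$\log(1/\delta)\ge(\log n)/3$ for large $n$. Therefore, on $\Ec_n$,
\[
 \|\widehat g_n^+-g^*\|_{L_2}^2\lesssim
 (\log n)^{3+1/r+B}\,n^{-\alpha_0}\exp\{-(k/3)(\log n)^{r/2}\}.
\]
For every sample,
$\|\widehat g_n^+-g^*\|_{L_2}^2\le\|\widehat g_n^+\|_\infty+\|g^*\|_\infty
\le\rho_n^{-1/2}+c_0^{-1}\lesssim\log n$. Hence the contribution of
$\Ec_n^c$ to the risk is at most a constant times
\[
 \frac{(\log n)^3}{n}\le
 (\log n)^3\,n^{-\alpha_0}\exp\{-(1-\alpha_0)(\log n)^{r/2}\}.
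\]
Since $\log\log n=o\{(\log n)^{r/2}\}$, the theorem holds with
$k_1:=\frac12\min\{k/3,\,1-\alpha_0\}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:posterior}}\label{app:cor}

\begin{proof}
Write $\Delta:=\TV(\widehat g_n^+,g^*)=\int(g^*-\widehat g_n^+)_+$, and
recall $M_n=(2\kappa^{-1}\log n)^{1/r}$. By the Cauchy--Schwarz inequality,
\eqref{eq:sym} and \eqref{eq:tail},
\[
 \Delta\le\sqrt{2M_n}\,\|\widehat g_n^+-g^*\|_{L_2}+\int_{|\theta|>M_n}g^*
 \le\sqrt{2M_n}\,\|\widehat g_n^+-g^*\|_{L_2}+2en^{-2}.
\]
Theorem~\ref{thm:main} now gives
$\E\Delta\lesssim n^{-\alpha_0/2}\exp\{-k_1(\log n)^{r/2}/4\}$. The fitted
and true joint densities of $(X,\theta)$ are at total variation distance
$\Delta$, so the coverage error is at most $\Delta$. Finally, integrating
\[
 f^*|\widehat\pi_n^+-\pi^*|\le
 |\widehat f_n^+\widehat\pi_n^+-f^*\pi^*|
 +|\widehat f_n^+-f^*|\,\widehat\pi_n^+
\]
over $(x,\theta)$ gives
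$\mathrm{wTV}(\widehat\pi_n^+,\pi^*)\le\Delta+\TV(\widehat f_n^+,f^*)
\le2\Delta$.
\end{proof}

\end{document}
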